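\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:linear}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\td}{\tilde{d}}
\newcommand{\Cd}{\mathcal{C}_{\tilde{d}}}
\newcommand{\CU}{\mathcal{C}_U}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bfpsi}{\bm{\psi}}
\newcommand{\bfphi}{\bm{\phi}}
\newcommand{\bfxi}{\bm{\xi}}
\newcommand{\scp}[1]{\langle #1\rangle}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Tr}{Tr}

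\title{A short proof of linear response for dissipative SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carigi, Kuna and Br\"ocker showed that stationary averages of H\"older type observables of a dissipative stochastic partial differential equation (SPDE) are differentiable with respect to a deterministic forcing in the range of the noise. A short proof of this theorem is given. It starts from the same a priori estimates and includes the spectral gap, which the original argument takes from earlier work. One Girsanov density produces a coupling and hence the gap. A second one, an explicit Gaussian exponential, produces the response formula. Fractional response is obtained as well, with one hypothesis fewer. The hypotheses are checked for the 2D Navier--Stokes equations and for the two--layer quasi--geostrophic model.
\end{abstract}

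\section{Introduction}

Response theory asks how the long term statistics of a dynamical system react when a parameter is changed. In models of the atmosphere and the ocean the parameter is typically an external forcing, and the question is a mathematical form of climate sensitivity \cite{GL}. Write $\mu_a$ for an invariant measure at the parameter value $a$, and $\scp{\varphi,\mu_a}$ for the average of an observable $\varphi$. One speaks of \emph{linear response} if this average is differentiable in $a$, and of \emph{fractional response} if it is H\"older continuous.

For deterministic dynamics the rigorous theory goes back to Ruelle \cite{Ruelle}; see \cite{Baladi} for a survey. For Harris chains and finite dimensional diffusions, derivatives of stationary averages are commonly obtained from a Poisson equation and a likelihood ratio \cite{GO,RG,PSW}. Hairer and Majda \cite{HM} gave a framework that also covers SPDEs, based on a spectral gap for differentiable observables as in \cite{HMatt}.

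Carigi, Kuna and Br\"ocker \cite{CKB} extended this to observables that are only of H\"older type, by treating the change of forcing with Girsanov's theorem. Their proof has several layers. The spectral gap comes from \cite{CBK}, which builds on the generalised couplings of \cite{BKS} and the generalised Harris theorem of \cite{HMS}. The semigroup is then shown to be differentiable in the parameter in a weighted supremum norm. Finally an abstract response theorem is applied. The purpose of this note is to replace the whole chain by a short direct argument.

\subsection{Overview of the results}

Throughout, $a$ ranges over an open interval $I$. The reference value is $0\in I$, and we omit the index $a=0$. We consider
\begin{equation}\label{eq:spde}
 dX+AX\,dt=(F(X)+f(a))\,dt+dW ,
\end{equation}
with Markov semigroup $\cP^a_t$. Assumption~A, which collects the a priori estimates used in \cite{CKB}, and the space $\Cd$ of H\"older type observables are recalled in Section~\ref{sec:spde}. The main result is Theorem~3.5 of \cite{CKB}, under slightly weaker hypotheses.

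\begin{mainthm}
Suppose that Assumption~A holds at $a=0$ and that $f-f(0)$ is weakly differentiable at $0$ in the Cameron--Martin space of $W$. Then for all $\varphi\in\Cd$ and $t>0$,
\[
 \frac{d}{da}\scp{\varphi,\mu_a}\Big|_{a=0}
 =\big\langle D_a\cP^a_t|_{a=0}\,(1-\cP_t)^{-1}(\varphi-\scp{\varphi,\mu}),\,\mu\big\rangle .
\]
\end{mainthm}

The proof has two steps.
\begin{description}
\item[Spectral gap (Section~\ref{sec:gap}).] We weight the joint law of a solution and its controlled copy by $1\wedge Z$, where $Z$ is the Girsanov density of the control. This is a coupling up to some missing mass. A single moment estimate bounds that mass for close and for distant initial conditions alike, and the gap follows by distinguishing two cases. No total variation estimate, gluing lemma or Harris theorem is invoked.
\item[Response (Section~\ref{sec:linear}).] Up to an explicit error, the difference quotient of $\scp{\varphi,\mu_a}$ is the expectation of a function of the \emph{unperturbed} solution times a Gaussian variable. We pass to the limit in this expectation. The auxiliary Banach space, the density argument and the uniform integrability estimates of \cite{CKB} are not needed.
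\end{description}
Beyond basic stochastic calculus, the only tools are Girsanov's theorem, the Burkholder--Davis--Gundy inequality and Skorokhod's representation.

Several ideas are borrowed. The identity \eqref{eq:identity}, and the device of proving continuity of $\mu_a$ on the way to differentiability, are from \cite{HM}. The use of Girsanov's theorem for the forcing is from \cite{CKB}. Controlled copies go back to \cite{Hairer,Mattingly}, and the semimetric $d_N$ is from \cite{BKS}. The proof of Theorem~\ref{thm:gap} is a condensed form of the argument in \cite{HMS}, and $1\wedge Z$ is the usual weight of a maximal coupling.

Section~\ref{sec:general} contains the perturbation identity and a direct proof of the abstract response theorem of \cite{CKB}. Section~\ref{sec:fractional} derives fractional response without the exponential moment hypothesis made there. Sections~\ref{sec:NS} and~\ref{sec:QG} treat the Navier--Stokes and quasi--geostrophic equations. Theorem numbers of \cite{CKB} refer to the version of October 2022.

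\section{General methodology}\label{sec:general}

\subsection{A perturbation identity}

Let $\cP^a$, $a\in I$, be Markov kernels on a Hilbert space $\cH$, with invariant probability measures $\mu_a$. Suppose that $\psi$ solves the Poisson equation $(1-\cP^b)\psi=\varphi-\scp{\varphi,\mu_b}$, and that $\varphi$ and $\psi$ are $\mu_a$-integrable. Integrating the equation against $\mu_a$ and using $\scp{\psi,\mu_a}=\scp{\cP^a\psi,\mu_a}$, we find
\begin{equation}\label{eq:identity}
 \scp{\varphi,\mu_a-\mu_b}=\scp{(\cP^a-\cP^b)\psi,\mu_a}.
\end{equation}
This is all that later sections use from the present one.

\subsection{Linear response}

\paragraph{Assumption L}
Let $\cO$ be a Banach space of measurable functions which contains the constants and is mapped into itself by $\cP$. Let $U\ge1$ be a function such that $\|\varphi\|_U=\sup|\varphi|/U$ is finite on $\cO$, and let $\CU$ be the closure of $\cO$ in this norm. We require:
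\begin{itemize}
\item[L1] The subspace $\ker\mu\subset\cO$ is closed, and $\cP$ has norm less than one on it.
\item[L2] For each $\psi\in\cO$, the map $a\mapsto\cP^a\psi$ takes values in $\CU$ and is differentiable at $0$.
\item[L3] $\sup_{a\in I}\scp{U,\mu_a}<\infty$.
\end{itemize}
These are the hypotheses of \cite[Theorem~2.7]{CKB}, where closedness of $\ker\mu$ enters through Proposition~2.1. The bound on the derivative assumed there is not needed.

\begin{theorem}\label{thm:abstract}
Under Assumption~L, for every $\varphi\in\cO$ the map $a\mapsto\scp{\varphi,\mu_a}$ is differentiable at $0$. Its derivative is $\scp{D_a\cP^a\psi|_{a=0},\mu}$, where $\psi=(1-\cP)^{-1}(\varphi-\scp{\varphi,\mu})$.
\end{theorem}

\begin{proof}
By L1 the Neumann series for $\psi$ converges in $\ker\mu$. Put $g=D_a\cP^a\psi|_{a=0}\in\CU$. Then \eqref{eq:identity}, L2 and L3 give
\[
 a^{-1}\scp{\varphi,\mu_a-\mu}=\scp{g,\mu_a}+o(1)\qquad (a\to0).
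\]
The right hand side is bounded, so $\scp{\varphi,\mu_a}\to\scp{\varphi,\mu}$ for all $\varphi\in\cO$. By L3 this convergence extends to the closure $\CU$, and in particular to $g$.
\end{proof}

\section{Methodology for SPDEs}\label{sec:spde}

Let $(\cV,\|\cdot\|)$ be densely and compactly embedded in the Hilbert space $(\cH,|\cdot|)$. In \eqref{eq:spde}, $A$ and $F$ map $\cV$ to $\cV'$, the forcing $f(a)$ lies in $\cV'$, and $W$ is a Wiener process in $\cH$ with trace class covariance $Q$. As in \cite{CKB}, the equation is assumed to be well posed. That is, for each $a$ and each initial condition $x\in\cH$ there is a unique solution $X^{a,x}$ with paths in $C(\R_+;\cH)\cap L^2_{\rm loc}(\R_+;\cV)$. It depends continuously on $x$, and its law $P^a_t(x,\cdot)$ at time $t$ does not depend on the probability space. For each $a$ an invariant probability measure $\mu_a$ is given.

Let $\cH_Q=\range Q^{1/2}$ be the Cameron--Martin space, with norm $|h|_Q=|Q^{-1/2}h|$. For a predictable $\cH_Q$-valued process $u$, the integral $M_t=\int_0^t(u,dW)_Q$ is a continuous local martingale with $\scp{M}_t=\int_0^t|u|_Q^2\,ds$. For constant $u=h$ we write it as $(h,W_t)_Q$; this is $(Q^{-1}h,W_t)$ if $h\in\range Q$. We use three classical results.
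\begin{itemize}
\item \emph{Girsanov} \cite[Theorem~10.14]{DZ}. If $\scp{M}_t$ is bounded, then $W+\int_0^\cdot u\,ds$ is a $Q$-Wiener process on $[0,t]$ under the probability with density $\exp(-M_t-\frac12\scp{M}_t)$.
\item \emph{Burkholder--Davis--Gundy} \cite[Theorem~IV.4.1]{RY}. For all $p>0$, $\E|M_t|^p\le C_p\,\E\scp{M}_t^{p/2}$.
\item \emph{Skorokhod} \cite[Theorem~6.7]{Bill}. A weakly convergent sequence of laws on $\cH$ can be realised by an almost surely convergent sequence of random variables.
\end{itemize}

\subsection{Spectral gap}\label{sec:gap}

Fix $a\in I$ and write $X=X^{a,x}$. We compare $X$ with the controlled process
\begin{equation}\label{eq:control}
 dY+AY\,dt=(F(Y)+f(a)+G(X,Y))\,dt+dW,\qquad Y_0=y .
\end{equation}

\paragraph{Assumption A (at $a$)}
There is a measurable control $G:\cH\times\cH\to\cH_Q$ such that \eqref{eq:control} has a solution for all $x,y\in\cH$. There are constants $\kappa_0,\kappa_2,\gamma,c,\lambda,K>0$ and $\kappa_1,\kappa\ge0$, with $\kappa_0\kappa_2>\kappa_1\kappa$, such that for all $x,y\in\cH$ and $t\ge0$:
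\begin{itemize}
\item[A1] $|X_t-Y_t|^2\le|x-y|^2\exp\big(-\kappa_0t+\kappa_1\int_0^t\|X_s\|^2ds\big)$.
\item[A2] $|X_t|^2+\kappa_2\int_0^t\|X_s\|^2ds\le|x|^2+\kappa t+\Xi$, where the random variable $\Xi$ does not depend on $t$ and $\bP(\Xi\ge R)\le e^{-2\gamma R}$ for $R\ge0$.
\item[A3] $|G(X_t,Y_t)|_Q^2\le c\,|X_t-Y_t|^2$.
\item[A4] There is a measurable $V:\cH\to[0,\infty)$ with bounded sublevel sets such that $\cP^b_tV\le e^{-\lambda t}V+K$ for all $b\in I$.
\end{itemize}

Put $\upsilon=\kappa_1/\kappa_2$ and fix $\alpha\in(0,\frac12]$ with $\alpha\upsilon<2\gamma$, so that $\E e^{\alpha\upsilon\Xi}\le2\gamma/(2\gamma-\alpha\upsilon)$. Define
\[
 \theta(x,y)=|x-y|^{2\alpha}e^{\alpha\upsilon(|x|\wedge|y|)^2},\qquad
 d_N=1\wedge N\theta,\qquad S(x,y)=V(x)+V(y),\qquad \td=\sqrt{d_1(1+S)} .
\]
The space $\Cd$ consists of the measurable functions with
\[
 \|\varphi\|_{\td}=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{\td(x,y)}<\infty .
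\]
It contains all bounded Lipschitz functions. Replacing $\td$ by $\sqrt{d_N(L+S)}$, with any $N,L>0$, gives an equivalent seminorm.

This contains the setting of \cite{CKB}. There $G$ takes values in a finite dimensional subspace on which $Q$ is invertible, which gives our form of A3. Condition A4 is stated there as a Gronwall inequality that implies ours, and $\alpha$ is restricted to $\alpha<\frac12\wedge\frac{2\gamma}{\upsilon+2\gamma}$.

In this subsection all constants depend only on $\alpha$, on $V$ and on the constants in Assumption~A. We set $\chi=\kappa_0-\upsilon\kappa>0$.

\begin{lemma}\label{lem:coupling}
There are $C_0\ge1$ and a function $\eta:(0,\infty)\to(0,\frac12]$ with the following property. For all $t\ge0$ and $x,y\in\cH$ there are a coupling $\Gamma$ of $P^a_t(x,\cdot)$ and $P^a_t(y,\cdot)$ and a number $\delta$ such that, with $\theta=\theta(x,y)$,
\[
 \scp{d_N,\Gamma}\le C_0Ne^{-\alpha\chi t}\theta+\delta\ \text{ for all }N>0,\qquad
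 \delta\le C_0\theta,\qquad
 \delta\le1-\eta(R)\ \text{ if }\theta\le R .
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $|x|\le|y|$. Conditions A1 and A2 combine to
\[
 |X_s-Y_s|^2e^{\upsilon|X_s|^2}\le\theta^{1/\alpha}e^{\upsilon\Xi-\chi s},\qquad s\ge0 .
\]
Put $M_s=\int_0^s(G(X,Y),dW)_Q$ and $\zeta=|M_t|+\scp{M}_t^{1/2}$. By A3, $\scp{M}_t\le c\chi^{-1}\theta^{1/\alpha}e^{\upsilon\Xi}$. Raise both bounds to the power $\alpha$, take expectations, and apply the Burkholder--Davis--Gundy inequality with $p=2\alpha$. This gives $C_0\ge1$ such that
\begin{equation}\label{eq:moments}
 \E\,\theta(X_t,Y_t)\le C_0e^{-\alpha\chi t}\theta,\qquad \E\,\zeta^{2\alpha}\le C_0\theta .
\end{equation}

Let $Z_s=\exp(-M_s-\frac12\scp{M}_s)$, and let $\tau_k$ be the time at which $\scp{M}$ reaches $k$. If the control is switched off at $\tau_k$, the resulting process solves \eqref{eq:spde} with the noise $W+\int_0^{\cdot\wedge\tau_k}G\,ds$. By Girsanov's theorem, its law at time $t$ under the density $Z_{t\wedge\tau_k}$ is $P^a_t(y,\cdot)$. Hence $\E[Z_t\,g(Y_t);\,\tau_k>t]\le\cP^a_tg(y)$ for all measurable $g\ge0$, and letting $k\to\infty$ yields $\E[Z_t\,g(Y_t)]\le\cP^a_tg(y)$.

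It follows that the marginals of the measure
\[
 \pi(\,\cdot\,)=\E\big[1\wedge Z_t;\ (X_t,Y_t)\in\cdot\,\big]
\]
are dominated by $P^a_t(x,\cdot)$ and $P^a_t(y,\cdot)$, respectively. Both remainders have mass $\delta=1-\E[1\wedge Z_t]$. Adding their product divided by $\delta$ to $\pi$ (or nothing, if $\delta=0$) gives a coupling $\Gamma$ with $\scp{d_N,\Gamma}\le N\,\E\,\theta(X_t,Y_t)+\delta$. By \eqref{eq:moments} this is the first claim.

For the other two claims, note that
\[
 1\wedge Z_t\ \ge\ e^{-\zeta-\zeta^2/2}\ \ge\ 1-\zeta .
\]
Thus $\delta\le\E[1\wedge\zeta]\le\E\,\zeta^{2\alpha}\le C_0\theta$. If $\theta\le R$, then by Markov's inequality $\zeta\le z:=(2C_0R)^{1/(2\alpha)}$ with probability at least $\frac12$. Therefore $1-\delta\ge\frac12e^{-z-z^2/2}=:\eta(R)$.
\end{proof}

\begin{theorem}\label{thm:gap}
If Assumption~A holds at $a$, there are $C,\omega>0$ such that $\|\cP^a_t\varphi\|_{\td}\le Ce^{-\omega t}\|\varphi\|_{\td}$ for all $\varphi\in\Cd$ and $t\ge0$.
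\end{theorem}

\begin{proof}
Choose $R\ge1$ such that $S\le8K$ implies $\theta\le R$. Put $\eta=\eta(R)$, $N=2C_0$ and $L=4K/\eta$. We work with the equivalent semimetric $D=\sqrt{d_N(L+S)}$. Let $\Gamma$ be the coupling of Lemma~\ref{lem:coupling}, and let $\theta$, $d_N$ and $S$ outside brackets be evaluated at $(x,y)$. By the Cauchy--Schwarz inequality and A4,
\begin{equation}\label{eq:CS}
 |\cP^a_t\varphi(x)-\cP^a_t\varphi(y)|^2\le\|\varphi\|_D^2\,\scp{d_N,\Gamma}\,(L+e^{-\lambda t}S+2K).
\end{equation}
Since $\scp{d_N,\Gamma}\le1\wedge C_0(N+1)\theta$, the operators $\cP^a_t$ are bounded uniformly in $t$. It remains to find one $t$ for which $\cP^a_t$ is a strict contraction for $\|\cdot\|_D$. Take $t$ so large that $e^{-\lambda t}\le\frac12$ and $C_0NRe^{-\alpha\chi t}\le\eta/2$.

If $\theta\le R$, then $\theta\le Rd_N$ and $\delta\le\frac12N\theta\wedge(1-\eta)\le(1-\eta)d_N$. Hence $\scp{d_N,\Gamma}\le(1-\eta/2)d_N$. The last factor in \eqref{eq:CS} is at most $(1+\eta/2)(L+S)$. So the right hand side of \eqref{eq:CS} is at most $(1-\eta^2/4)\,\|\varphi\|_D^2\,D(x,y)^2$.

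If $\theta>R$, then $d_N=1$ and $S>8K$. So the right hand side of \eqref{eq:CS} is at most
\[
 \|\varphi\|_D^2\,(L+\tfrac12S+2K)\le\frac{L+6K}{L+8K}\,\|\varphi\|_D^2\,D(x,y)^2 .\qedhere
\]
\end{proof}

We record two consequences. First, for any $b\in I$ and $R>0$, invariance, Jensen's inequality and A4 give $\scp{V\wedge R,\mu_b}\le\scp{(e^{-\lambda t}V+K)\wedge R,\mu_b}$. Letting $t\to\infty$ and then $R\to\infty$,
\begin{equation}\label{eq:Vmoment}
 \scp{V,\mu_b}\le K\qquad\text{for all }b\in I .
\end{equation}
Second, it follows that $|\varphi-\scp{\varphi,\mu_a}|\le\|\varphi\|_{\td}\sqrt{1+K+V}$ for all $\varphi\in\Cd$. Apply this to $\cP^a_{nt}\varphi$ and use Theorem~\ref{thm:gap}. For each $t>0$ the series $\psi=\sum_{n\ge0}(\cP^a_{nt}\varphi-\scp{\varphi,\mu_a})$ then converges, and
\begin{equation}\label{eq:poisson}
 (1-\cP^a_t)\psi=\varphi-\scp{\varphi,\mu_a},\qquad
 \|\psi\|_{\td}\le C_t\|\varphi\|_{\td},\qquad
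 |\psi|\le C_t\|\varphi\|_{\td}\sqrt{1+V}.
\end{equation}
By the gap, $\psi$ is the only solution in $\Cd$ with $\scp{\psi,\mu_a}=0$. We denote it by $(1-\cP^a_t)^{-1}(\varphi-\scp{\varphi,\mu_a})$.

\subsection{Linear response}\label{sec:linear}

\paragraph{Assumption D}
The increments $h_a=f(a)-f(0)$ lie in $\cH_Q$, and $h_a/a$ converges weakly in $\cH_Q$ to some $f'$ as $a\to0$.

\medskip
In particular $|h_a|_Q=O(|a|)$. Assumption~D holds if, as in \cite{CKB}, $f$ is differentiable with $\sup_a|D_af(a)|_Q<\infty$. Indeed, by the mean value theorem the quotients $h_a/a$ then stay in a ball of $\cH_Q$, and $D_af(0)$ is their only weak limit point.

\begin{theorem}\label{thm:linear}
Suppose that Assumption~A holds at $a=0$ and that Assumption~D holds. Let $\varphi\in\Cd$, $t>0$ and $\psi=(1-\cP_t)^{-1}(\varphi-\scp{\varphi,\mu})$. Then $a\mapsto\scp{\varphi,\mu_a}$ is differentiable at $0$, and
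\begin{equation}\label{eq:response}
 \frac{d}{da}\scp{\varphi,\mu_a}\Big|_{a=0}=\big\langle D_a\cP^a_t\psi|_{a=0},\,\mu\big\rangle,
 \qquad
 D_a\cP^a_t\psi|_{a=0}(x)=\E\big[\psi(X^x_t)\,(f',W_t)_Q\big].
\end{equation}
\end{theorem}

\begin{proof}
Put $N_a=(h_a/a,W_t)_Q$ and $N_0=(f',W_t)_Q$. These are centred Gaussian variables whose variances stay bounded as $a\to0$. Moreover $N_a\to N_0$ weakly in $L^2(\bP)$, because $h\mapsto(h,W_t)_Q$ is a bounded linear map from $\cH_Q$ to $L^2(\bP)$.

Let $s=t|h_a|_Q^2=O(a^2)$ and $Z_a=\exp(aN_a-s/2)$. Girsanov's theorem with $u=-h_a$ gives $\cP^a_t\psi(x)=\E[\psi(X^x_t)Z_a]$, where $X^x$ is the unperturbed solution. Since $\E Z_a=1$, $\E Z_a^2=e^s$ and $\E[aN_aZ_a]=s$, we have
\[
 \E(Z_a-1-aN_a)^2=e^s-1-s=O(a^4).
\]
Together with \eqref{eq:poisson}, A4 and the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq:expansion}
 \big|a^{-1}(\cP^a_t-\cP_t)\psi(x)-\E[\psi(X^x_t)N_a]\big|\le C|a|\sqrt{1+V(x)}
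\end{equation}
for small $a$. The second formula in \eqref{eq:response} follows.

Now let $\xi_a$ have law $\mu_a$ and be independent of $W$. Let $\hat\xi_a=X^{\xi_a}_t$ be its image under the unperturbed dynamics. By A4 and \eqref{eq:Vmoment}, $\E V(\hat\xi_a)\le2K$, so $\psi(\hat\xi_a)$ is bounded in $L^2(\bP)$. Integrating \eqref{eq:expansion} against $\mu_a$ and using \eqref{eq:identity}, we obtain
\begin{equation}\label{eq:quotient}
 a^{-1}\scp{\varphi,\mu_a-\mu}=\E[\psi(\hat\xi_a)N_a]+O(|a|).
\end{equation}
The right hand side is bounded. As this applies to every bounded Lipschitz $\varphi$, we conclude that $\mu_a\to\mu$ weakly.

Along any sequence $a\to0$ we may therefore choose the $\xi_a$, still independent of $W$, so that $\xi_a\to\xi_0$ almost surely. Continuity in the initial condition gives $d_1(\hat\xi_a,\hat\xi_0)\to0$ almost surely. By H\"older's inequality and bounded convergence,
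\[
 \E\big|(\psi(\hat\xi_a)-\psi(\hat\xi_0))N_a\big|
 \le\|\psi\|_{\td}\,(1+4K)^{1/2}\,\big(\E\,d_1(\hat\xi_a,\hat\xi_0)^2\big)^{1/4}\big(\E N_a^4\big)^{1/4}\longrightarrow0 .
\]
Also $\E[\psi(\hat\xi_0)N_a]\to\E[\psi(\hat\xi_0)N_0]$ by weak convergence. Hence \eqref{eq:quotient} tends to $\E[\psi(\hat\xi_0)N_0]$, which is the first formula in \eqref{eq:response}.
\end{proof}

This completes the proof of the main theorem.

\subsection{Fractional response}\label{sec:fractional}

For forcings outside $\cH_Q$ we compare solutions driven by the same noise.

\paragraph{Assumption H}
Assumption~A holds at every $a\in I$, with the same constants and the same $V$. There are $C,\sigma>0$ such that, for all $a,b\in I$ and $x\in\cH$,
\begin{equation}\label{eq:H}
 |X^{a,x}_1-X^{b,x}_1|^2\le C|a-b|^{2\sigma}\exp\Big(\kappa_1\int_0^1\|X^{a,x}_s\|^2ds\Big).
\end{equation}
These are conditions H1 and H2 of \cite{CKB}. The exponential moment condition H3 of that paper is not assumed.

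\begin{theorem}\label{thm:fractional}
Under Assumption~H there is $C$ such that $|\scp{\varphi,\mu_a-\mu_b}|\le C\|\varphi\|_{\td}\,|a-b|^{\alpha\sigma}$ for all $\varphi\in\Cd$ and $a,b\in I$.
\end{theorem}

\begin{proof}
Let $g(x)=e^{\alpha\upsilon|x|^2}$. We first show that $\sup_a\scp{g,\mu_a}<\infty$; here we may assume $\upsilon>0$. By A2, $\cP^a_sg\le Cg$ for $s\le1$. Let $\tau$ be the first time at which $X=X^{a,x}$ satisfies $|X_\tau|\le\rho$. On $\{\tau>1\}$ the integral $\int_0^1\|X_s\|^2ds$ is at least a constant times $\rho^2$. So A2 gives $\E[g(X_1);\tau>1]\le\frac12g(x)$ if $\rho$ is large. The process is Feller with continuous paths, hence strong Markov, and therefore $\E[g(X_1);\tau\le1]\le Ce^{\alpha\upsilon\rho^2}=:K'$. Iterating, $\cP^a_ng\le2^{-n}g+2K'$. As in \eqref{eq:Vmoment}, it follows that $\scp{g,\mu_a}\le2K'$.

By \eqref{eq:H} and A2, $\E\,\theta(X^{a,x}_1,X^{b,x}_1)\le C|a-b|^{2\alpha\sigma}g(x)$. Let $\psi$ solve \eqref{eq:poisson} for the parameter $b$ and $t=1$. The Cauchy--Schwarz inequality and A4 give
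\[
 |(\cP^a_1-\cP^b_1)\psi|\le C\|\varphi\|_{\td}\,|a-b|^{\alpha\sigma}\sqrt{g\,(1+V)} .
\]
Insert this in \eqref{eq:identity}, and use the bounds on $\scp{g,\mu_a}$ and $\scp{V,\mu_a}$.
\end{proof}

\begin{remark}\label{rem:energy}
In both applications It\^o's formula gives, for some $\nu>0$ and all $a\in I$,
\begin{equation}\label{eq:energy}
 d|X|^2+\nu\|X\|^2dt\le\kappa\,dt+dm,\qquad m_t=2\int_0^t(X,dW).
\end{equation}
By Gronwall's lemma this implies A4 with $V(x)=|x|^2$. Invariant measures exist by the Krylov--Bogoliubov argument. Further, $\scp{m}_t\le c_1\int_0^t\|X_s\|^2ds$ for some $c_1$. The exponential martingale inequality therefore yields A2, with $\Xi=\sup_t(m_t-\gamma\scp{m}_t)$ and $\kappa_2=\nu-c_1\gamma$. If $\kappa_0\nu>\kappa_1\kappa$, then $\kappa_0\kappa_2>\kappa_1\kappa$ for small $\gamma$. We use any such $\gamma$ in the definition of $\Cd$.
\end{remark}

\section{Stochastic Navier--Stokes equations}\label{sec:NS}

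\subsection{Mathematical setting}

Let $\cH$ be the space of square integrable, divergence free vector fields with zero mean on a square two--dimensional torus. Let $A$ be the Stokes operator, with eigenvalues $\lambda_1\le\lambda_2\le\dots$, and put $\|u\|=|A^{1/2}u|$. Write $\Pi_n$ for the projection onto the first $n$ eigenvectors. The equation
\begin{equation}\label{eq:NS}
 du+(\nu Au+B(u,u))\,dt=f(a)\,dt+dW
\end{equation}
is well posed \cite{Flandoli}, and remains so when a linear feedback of finite rank is added \cite{BKS}. The advection term satisfies $\scp{B(v,w),w}=0$ and, by Ladyzhenskaya's inequality, $|\scp{B(w,u),w}|\le k_0|w|\,\|w\|\,\|u\|$. Hence \eqref{eq:energy} holds with $\kappa=\Tr Q+\nu^{-1}\sup_{a\in I}\|f(a)\|_{\cV'}^2$.

\subsection{Linear and fractional response}

\begin{theorem}\label{thm:NS}
Suppose that $\range\Pi_n\subset\cH_Q$ for some $n$ with $\lambda_n>k_0^2\kappa/\nu^3$. If $f$ satisfies Assumption~D, then \eqref{eq:NS} has linear response on $\Cd$, given by \eqref{eq:response}. If $f:I\to\cV'$ is $\sigma$-H\"older continuous, then the conclusion of Theorem~\ref{thm:fractional} holds.
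\end{theorem}

\begin{proof}
Let $v$ solve \eqref{eq:NS} with the forcing $f(a)-g$, and put $w=u-v$. Testing the equation for $w$ with $w$ and using Young's inequality,
\[
 \tfrac{d}{dt}|w|^2+\nu\|w\|^2\le\kappa_1\|u\|^2|w|^2+2\scp{g,w},\qquad\kappa_1=k_0^2/\nu .
\]
Take $g=-G$, with the control $G=\frac12\nu\lambda_n\Pi_nw$ of \cite{BKS}. It satisfies A3. Since $\|w\|^2+\lambda_n|\Pi_nw|^2\ge\lambda_n|w|^2$, Gronwall's lemma gives A1 with $\kappa_0=\nu\lambda_n$. Thus $\kappa_0\nu>\kappa_1\kappa$, and Assumption~A holds by Remark~\ref{rem:energy}. Taking instead $g=f(a)-f(b)$ and using $2\scp{g,w}\le\nu\|w\|^2+\nu^{-1}\|g\|_{\cV'}^2$ gives \eqref{eq:H}. Now apply Theorems~\ref{thm:linear} and~\ref{thm:fractional}.
\end{proof}

\section{Stochastic two--layer quasi--geostrophic model}\label{sec:QG}

\subsection{Mathematical setting}

On the same torus consider
\begin{equation}\label{eq:QG}
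\begin{aligned}
 dq_1+\big(J(\psi_1,q_1)+\beta\partial_1\psi_1\big)\,dt&=\big(\nu\Delta^2\psi_1+f(a)\big)\,dt+dW,\\
 \partial_tq_2+J(\psi_2,q_2)+\beta\partial_1\psi_2&=\nu\Delta^2\psi_2-r\Delta\psi_2 .
\end{aligned}
\end{equation}
Here $J(u,v)=\nabla^\perp u\cdot\nabla v$, all functions have zero mean, and
\[
 q_1=\Delta\psi_1+F_1(\psi_2-\psi_1),\qquad q_2=\Delta\psi_2+F_2(\psi_1-\psi_2).
\]
The layer depths $h_1,h_2$ satisfy $h_1F_1=h_2F_2=p>0$, and $W$ has trace class covariance $Q$ in $L^2$. Now $\lambda_n$ and $\Pi_n$ refer to the operator $-\Delta$. We put $\|\bfpsi\|_k^2=\sum_ih_i\|(-\Delta)^{k/2}\psi_i\|_{L^2}^2$, and take $\cH=(H^{-1})^2$ and $\cV=(L^2)^2$ with
\[
 |\q|^2=-\sum_ih_i\scp{q_i,\psi_i}=\|\bfpsi\|_1^2+p\|\psi_1-\psi_2\|_{L^2}^2,\qquad\|\q\|=\|\bfpsi\|_2 .
\]
Poincar\'e's inequality gives $\|\bfpsi\|_1^2\le|\q|^2\le c_0\|\bfpsi\|_1^2$, where $c_0=1+2\max(F_1,F_2)/\lambda_1$. For well--posedness, with or without a linear feedback of finite rank, see \cite{CBK}. The Cameron--Martin space of the noise $(W,0)$ is $Q^{1/2}L^2\times\{0\}$.

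The form $\scp{J(u,v),w}$ is antisymmetric in its three arguments, and $J(u,\Delta u)=\operatorname{curl}\operatorname{div}(\nabla^\perp u\otimes\nabla^\perp u)$. So, if $\bfxi$ is the potential vorticity of a streamfunction $\bfphi$, integration by parts and Ladyzhenskaya's inequality give a constant $k_0$ with
\begin{equation}\label{eq:jacobian}
 \Big|\sum_ih_i\scp{J(\phi_i,\xi_i),\psi_i}\Big|\le k_0\|\bfphi\|_1\|\bfphi\|_2\|\bfpsi\|_2 .
\end{equation}
The Jacobian and $\beta$ terms conserve $|\q|^2$. Hence \eqref{eq:energy} holds with
\[
 \kappa=T_Q+\frac{h_1}{\nu}\sup_{a\in I}\|f(a)\|_{H^{-2}}^2,\qquad T_Q=\E|(W_1,0)|^2 .
\]

\subsection{Linear and fractional response}

\begin{theorem}\label{thm:QG}
Suppose that the bottom friction satisfies
\begin{equation}\label{eq:friction}
 r>\frac{2k_B}{\nu}\,\kappa,\qquad k_B=\frac{c_0k_0^2}{4\nu},
\end{equation}
and that $\range\Pi_n\subset Q^{1/2}L^2$ for some $n$ with $\nu\lambda_n\ge2r$. If $f$ satisfies Assumption~D, then \eqref{eq:QG} has linear response on $\Cd$, given by \eqref{eq:response}. If $f:I\to H^{-2}$ is $\sigma$-H\"older continuous, then the conclusion of Theorem~\ref{thm:fractional} holds.
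\end{theorem}

\begin{proof}
Let $\tilde\q$ solve \eqref{eq:QG} with the forcing $f(a)-g$. Put $\bfxi=\q-\tilde\q$ and $\bfphi=\bfpsi-\tilde{\bfpsi}$. By antisymmetry,
\[
 \scp{J(\psi_i,q_i)-J(\tilde\psi_i,\tilde q_i),\phi_i}=-\scp{J(\phi_i,\xi_i),\psi_i}.
\]
Test the equation for $\xi_i$ with $-h_i\phi_i$, sum over $i$, and use \eqref{eq:jacobian} and Young's inequality. With $\kappa_1=k_0^2/\nu$, this gives
\[
 \tfrac{d}{dt}|\bfxi|^2+\nu\|\bfphi\|_2^2+2rh_2\|\nabla\phi_2\|_{L^2}^2\le\kappa_1\|\q\|^2|\bfxi|^2-2h_1\scp{g,\phi_1}.
\]
As in \cite{CBK} we control the low modes of the top layer. Take $g=-G$ with $G=r\Pi_n\Delta\phi_1$, which satisfies A3. The last term then equals $-2rh_1\|\nabla\Pi_n\phi_1\|_{L^2}^2$. Since $\nu\lambda_n\ge2r$, the viscous term is at least $2rh_1\|\nabla(1-\Pi_n)\phi_1\|_{L^2}^2$. The total dissipation is therefore at least $2r\|\bfphi\|_1^2\ge(2r/c_0)|\bfxi|^2$, and A1 holds with $\kappa_0=2r/c_0$. Condition \eqref{eq:friction} says that $\kappa_0\nu>\kappa_1\kappa$, so Assumption~A holds by Remark~\ref{rem:energy}. Taking instead $g=f(a)-f(b)$ and absorbing the last term in the viscous one gives \eqref{eq:H}. Now apply Theorems~\ref{thm:linear} and~\ref{thm:fractional}.
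\end{proof}

\begin{remark}
Theorems~\ref{thm:NS} and~\ref{thm:QG} correspond to Theorems~4.1, 4.2, 5.4 and~5.5 of \cite{CKB}, where the requirement that the noise acts on the first $n$ modes is part of Assumption~A. The conditions involving $\kappa$ are strict inequalities, so after shrinking $I$ it suffices to check them at $a=0$.

The friction condition in \cite{CKB} has the form \eqref{eq:friction}, with $k_B$ left unspecified. That paper lists $\kappa_0=r$, whereas our computation gives $2r/c_0$; in the threshold the difference can be absorbed by enlarging $k_0$. Theorems~\ref{thm:linear} and~\ref{thm:fractional} apply unchanged under any threshold for which Assumption~A holds.
\end{remark}

\end{document}
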